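# Indecomposability from Spectrum: Entanglement Witnesses Whose Eigenvalues No Decomposable Witness Can Have

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate the inverse eigenvalue problem for entanglement witnesses. In particular, we ask whether every spectrum of a witness is also the spectrum of a decomposable witness. Our main result is that it is not. We prove a dimension-free inequality between the negative eigenvalues, the largest eigenvalue and the trace of a decomposable witness, and show that in all sufficiently large local dimensions some witness violates it. The separation is wide. On $\mathbb C^n\otimes\mathbb C^n$, a witness with largest eigenvalue $1$ can have $n$ eigenvalues of order $-n$, whereas a decomposable one has only $n^{o(1)}$. Equivalently in spirit, every subspace of polynomial dimension, however it is chosen, has a polynomially larger overlap with some PPT state than the smallest possible overlap with product states.

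## I. Introduction

Entanglement is commonly detected by measuring an observable whose expectation is non-negative on all separable states. Such an observable is called block-positive, and it is an entanglement witness if it has a negative eigenvalue. The simplest witnesses are the decomposable ones, which have the form $P+Q^\Gamma$, where $P$ and $Q$ are positive semidefinite and $\Gamma$ is the partial transpose. They cannot detect any state with a positive partial transpose (PPT). Every other witness detects a PPT entangled state.

As a simple example, let $\phi$ be a maximally entangled unit vector in $\mathbb C^n\otimes\mathbb C^n$. The operator $I-n|\phi\rangle\langle\phi|$ is a decomposable witness with one eigenvalue $1-n$ and all others equal to $1$. No witness on this space with largest eigenvalue $1$ has a more negative eigenvalue [2]. Hence, for this feature of the spectrum, allowing indecomposable witnesses brings nothing new.

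The same is true of other extremal features, such as the number of negative eigenvalues and the Hilbert–Schmidt norm. Johnston and Patterson [1] introduced the sets $\sigma(\mathrm{BP}_{m,n})$ and $\sigma(\mathrm{DBP}_{m,n})$ of all spectra of block-positive and of decomposable operators on $\mathbb C^m\otimes\mathbb C^n$. They showed that the dual cones of these sets describe the absolutely separable and the absolutely PPT states. Equality of the two sets would therefore solve the problem of separability from spectrum. To our knowledge, it has remained open whether they are equal.

The difficulty is that a spectrum says nothing about the eigenvectors. It is not enough to exhibit an indecomposable witness, or to show that a random one is indecomposable. We must exclude every choice of eigenvectors, including highly structured ones.

**Road-map and Contributions.** Section II states the problem and reduces it to a class of positive semidefinite matrices. In Section III we express and prove our main result (Theorem 1): a spectral inequality that holds for all decomposable operators, and a family of witnesses that violates it. It follows that $\sigma(\mathrm{BP}_{m,n})\ne\sigma(\mathrm{DBP}_{m,n})$ for all sufficiently large $m$ and $n$. In Section IV we extend the inequality to higher moments (Theorem 2), which gives the $n^{o(1)}$ bound. Section V illustrates the size of the constants. We do not decide whether absolutely PPT states are absolutely separable, and Section III-A explains why.

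**Literature Review.** For $mn\le6$, every block-positive operator is decomposable [3], [4]. In general, a block-positive $W$ has at most $(m-1)(n-1)$ negative eigenvalues [5], and Johnston [6] showed that decomposable operators attain this number. The bound $\operatorname{Tr}W^2\le(\operatorname{Tr}W)^2$ of [7] is also attained by decomposable operators.

The closest work is [1], which determines the spectra for two qubits and gives necessary conditions in higher dimensions. Using Johnston's theorem [8], it also shows that the two sets have the same convex hull when $m=2$. For $m,n\ge3$, equality of the convex hulls is open; see [9] for a recent account. Song and Chen [10] compare the extremal eigenvalues of the two classes. The difference they find runs in the opposite direction to ours: at unit trace, only decomposable witnesses attain the eigenvalue $-1/2$. Chruściński, Kossakowski and Sarbicki [11] show that a family of witnesses defined by spectral conditions consists of decomposable ones.

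Another line of research concerns highly entangled subspaces. Hayden, Leung and Winter [12] showed that random subspaces are highly entangled, and our Lemma 3 is a standard net argument of this type. Montanaro [13] bounded the PPT relaxation from above for random subspaces. In contrast, we bound it from below for every subspace. Testing a tensor power on vectors that are entangled between the copies is familiar from the two-copy counterexample of Hayden and Winter [14]. Our proof uses three copies, and it relies on this number being odd.

## II. Model

Let $\mathcal H=\mathbb C^m\otimes\mathbb C^n$. We write the entries of an operator on $\mathcal H$ as $X(a,b;a',b')=\langle a,b|X|a',b'\rangle$. Its partial transpose is
$$X^\Gamma(a,b;a',b')=X(a,b';a',b).$$
The map $\Gamma$ is an involution that preserves Hermiticity and the trace, and commutes with the full transpose $\mathsf T$. Moreover,
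$$\operatorname{Tr}(X^\Gamma Y^\Gamma)=\operatorname{Tr}(XY),\qquad \langle x\otimes y|X^\Gamma|x\otimes y\rangle=\langle x\otimes\bar y|X|x\otimes\bar y\rangle. \tag{1}$$

For Hermitian $X$, let $\lambda(X)$ be its largest eigenvalue and $X_-\ge0$ its negative part. The eigenvalues of $X_-$ are $\nu_1(X)\ge\nu_2(X)\ge\cdots$. We use $\|X\|_p$ for the Schatten $p$-norm, so that $\|X\|_\infty$ is the operator norm.

A Hermitian $W$ is *block-positive* if $\langle x\otimes y|W|x\otimes y\rangle\ge0$ for all $x,y$. It is *decomposable* if $W=P+Q^\Gamma$ with $P,Q\ge0$. Decomposable operators are block-positive by (1). We will use the standard duality [15]: $W$ is decomposable if and only if $\operatorname{Tr}(W\rho)\ge0$ for every PPT state, that is, every state $\rho$ with $\rho^\Gamma\ge0$.

Our problem statement is as follows.

> **Given:** the eigenvalues, with multiplicities, of a block-positive operator on $\mathcal H$.
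>
> **Goal:** decide whether there must be a decomposable operator on $\mathcal H$ with the same eigenvalues.

### A. Admissible matrices and their basic properties

We call $Q$ *admissible* if $Q\ge0$ and $Q^\Gamma\le I$. Its *complement* is $Q^c:=I-Q^\Gamma$. Since $(Q^c)^\Gamma=I-Q$, the complement is admissible too, and so is $Q^{\mathsf T}$. The same identity shows that $I-Q$ is block-positive, so
$$\operatorname{Tr}\big(Q(E\otimes F)\big)\le\operatorname{Tr}E\,\operatorname{Tr}F\qquad\text{for all }E,F\ge0. \tag{2}$$

**Proposition 1.**

(a) If $W\le I$ is decomposable, there is an admissible $Q$ with $\operatorname{Tr}Q\le\operatorname{Tr}W$ and $\nu_j(W)\le\nu_j(Q^\Gamma)$ for all $j$.

(b) If $X\le I$ is block-positive, then $\nu_1(X)^2\le\operatorname{Tr}X$.

*Proof.* (a) Write $W=P+Q^\Gamma$ with $P,Q\ge0$. Then $Q^\Gamma\le W\le I$, and the claims follow from the monotonicity of eigenvalues.

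(b) We use a random-phase decomposition as in [16]. Let $\phi=\sum_ic_i\,e_i\otimes f_i$ be a unit vector in Schmidt form, and let the $\theta_i$ be independent uniform phases. For $x=\sum_i\sqrt{c_i}\,\theta_ie_i$ and $y=\sum_i\sqrt{c_i}\,\bar\theta_if_i$, we have
$$\mathbb E\,|x\otimes y\rangle\langle x\otimes y|=|\phi\rangle\langle\phi|+\sum_{i\ne j}c_ic_j\,|e_i\otimes f_j\rangle\langle e_i\otimes f_j|.$$
The numbers $\xi_{ij}=\langle e_i\otimes f_j|X|e_i\otimes f_j\rangle$ lie in $[0,1]$ and sum to at most $\operatorname{Tr}X$. Block-positivity and Cauchy–Schwarz give
$$-\langle\phi|X|\phi\rangle\le\sum_{i\ne j}c_ic_j\xi_{ij}\le\Big(\sum_{i,j}\xi_{ij}^2\Big)^{1/2}\le(\operatorname{Tr}X)^{1/2}.\qquad\blacksquare$$

## III. Analysis

Before stating the result, we describe what decomposability costs. It provides two positive semidefinite matrices, $Q$ and $I-Q^\Gamma$. Unlike block-positivity, both of these properties survive tensor products. Now, in the scalar expression $p^3+(1-p)^3$ the cubic terms cancel. For the same reason, the expectation of three admissible matrices in a product vector is bounded by expectations that involve at most two of them. On the other hand, if $Q^\Gamma$ has many large negative eigenvalues, we can build from $Q$ itself product vectors on which the three-fold expectation is large. Comparing the two estimates gives our main result.

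**Theorem 1.**

**A.** In all local dimensions, every decomposable $W$ satisfies
$$\sum_j\nu_j(W)^4\le4\,\lambda(W)^{7/4}\,(\operatorname{Tr}W)^{9/4}. \tag{3}$$

**B.** For every $n\ge33$ there is a projection $\Pi_n$ of rank $n$ on $\mathbb C^n\otimes\mathbb C^n$ such that $W_n=I-\frac n{32}\Pi_n$ is an entanglement witness. For $n\ge2^{45}$, this witness violates (3).

Consequently, $\sigma(\mathrm{BP}_{m,n})\ne\sigma(\mathrm{DBP}_{m,n})$ whenever $\min\{m,n\}\ge2^{45}$.

Note that (3) does not involve the dimensions. Thus, for $n\ge2^{45}$, the spectrum of $W_n$ cannot be realised by a decomposable operator even after it is padded with any number of zeros.

Let us compare three examples, each with $\lambda(W)=1$, writing $D=\operatorname{Tr}W$.

- For $I-n|\phi\rangle\langle\phi|$, we have $D=n^2-n$, and the left side of (3) is $(n-1)^4\sim D^2$.
- For the swap operator, which is also decomposable, $D=n$ and the left side is $n(n-1)/2\sim D^2/2$.
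- For $W_n$, the left side has order $n^5$, that is, order $D^{5/2}$.

So the best exponent of $D$ for decomposable operators lies between $2$ and $9/4$, while general witnesses need at least $5/2$.

The proof has three steps. We first establish the three-copy bound (Lemma 1), then apply it to suitable vectors (Lemma 2), and finally construct the witness (Lemma 3).

**Lemma 1.** Let $P_1,P_2,P_3$ be admissible, and let $L=\max\{\|P_1\|_\infty,\|P_2^c\|_\infty\}$. Suppose that $v\in\mathcal H^{\otimes3}$ has the form
$$v(a_1,b_1,a_2,b_2,a_3,b_3)=u(a_1,b_2,b_3)\,w(b_1,a_2,a_3). \tag{4}$$
Then $\langle v|P_1\otimes P_2\otimes P_3|v\rangle\le3L\,\|u\|^2\|w\|^2$.

**Lemma 2.** Every admissible $Q$ satisfies $\sum_j\nu_j(Q^\Gamma)^4\le4(\operatorname{Tr}Q)^{9/4}$.

**Lemma 3.** For $n\ge33$, there is a projection $\Pi_n$ of rank $n$ on $\mathbb C^n\otimes\mathbb C^n$ such that $\langle x\otimes y|\Pi_n|x\otimes y\rangle\le32/n$ for all unit vectors $x,y$.

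*Proof of Lemma 1.* Take $u$ and $w$ to be unit vectors, and write
$$[O_1,O_2,O_3]=\langle v|O_1\otimes O_2\otimes O_3|v\rangle.$$
This trilinear form has two positivity properties:

(i) it is non-negative if $O_1,O_2,O_3\ge0$;

(ii) it is non-negative if $O_1^\Gamma,O_2^\Gamma,O_3^\Gamma\ge0$.

The first is immediate. For the second, let $v'$ be given by (4) with $\bar w$ in place of $w$. Transposing the three tensor factors on which $w$ depends, as in (1), gives
$$[O_1,O_2,O_3]=\langle v'|\,O_1^\Gamma\otimes(O_2^\Gamma)^{\mathsf T}\otimes(O_3^\Gamma)^{\mathsf T}\,|v'\rangle.$$

Put $C_i=I-P_i$, so that $C_i^\Gamma=P_i^c\ge0$. By trilinearity,
$$[P_1,P_2,P_3]+[C_1,C_2,C_3]+[P_1,I,I]=[P_1,P_2,I]+[P_1,I,P_3]+[I,C_2,C_3].$$
On the left, the second term is non-negative by (ii), and the third by (i). It remains to bound each term on the right by $L$.

We have $[P_1,P_2,I]\le L\,[I,P_2,I]$ by (i), and $[I,P_2,I]=1-[I,C_2,I]\le1$ by (ii). The term $[P_1,I,P_3]$ is treated in the same way. Finally, $(LI-C_2)^\Gamma\ge0$, so (ii) gives $[I,C_2,C_3]\le L\,[I,I,C_3]$. By (i), $[I,I,C_3]=1-[I,I,P_3]\le1$. $\blacksquare$

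*Proof of Lemma 2.* Let
$$X=Q^\Gamma,\qquad N=X_-,\qquad R=Q^c=I-X,\qquad D=\operatorname{Tr}Q,\qquad f=\operatorname{Tr}N^4.$$
We may assume $f>0$, and hence $D>0$. By Proposition 1(b), $\|N\|_\infty\le\sqrt D$.

Take $(P_1,P_2,P_3)=(R^{\mathsf T},Q^{\mathsf T},Q)$ and $\mathbf P=P_1\otimes P_2\otimes P_3$. Since $P_2^c=R^{\mathsf T}$, the constant in Lemma 1 is $L=\|R\|_\infty\le1+\sqrt D$.

Let $M=N^2$. For indices $1\le i\le m$ and $1\le j\le n$, define
$$u_i(a_1,b_2,b_3)=M(i,b_2;a_1,b_3),\qquad w_j(b_1,a_2,a_3)=M(a_3,j;a_2,b_1).$$
Let $v_{ij}$ be the vector (4) formed from $u_i$ and $w_j$, and let
$$\zeta_{ij}=\sum_{\alpha,\beta}|\alpha,\beta\rangle\otimes|i,\beta\rangle\otimes|\alpha,j\rangle.$$
Finally, put $U=XM=-N^3$ and $V=U^\Gamma$. Both are Hermitian. We will use the following sub-lemma.

**Sub-lemma 1.** We have
$$\sum_{i,j}\langle v_{ij}|\mathbf P|v_{ij}\rangle\le3Lf^2,\qquad\sum_{i,j}\langle\zeta_{ij}|\mathbf P|\zeta_{ij}\rangle\le D^2,\qquad\sum_{i,j}\langle\zeta_{ij}|\mathbf P|v_{ij}\rangle=\operatorname{Tr}\big((I-Q)V^2\big).$$

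*Proof.* The first claim follows from Lemma 1, since $\sum_i\|u_i\|^2=\sum_j\|w_j\|^2=\|M\|_2^2=f$.

For the second, consider the partial traces
$$E(\alpha,\alpha')=\sum_jP_3(\alpha,j;\alpha',j),\qquad F(\beta,\beta')=\sum_iP_2(i,\beta;i,\beta').$$
They are positive semidefinite and have trace $D$. The sum in question is
$$\sum_{\alpha,\beta,\alpha',\beta'}P_1(\alpha,\beta;\alpha',\beta')\,E(\alpha,\alpha')\,F(\beta,\beta')=\operatorname{Tr}\big(R(E\otimes F)\big),$$
which is at most $D^2$ by (2) applied to $R$.

For the third, the relevant entries of $P_1,P_2,P_3$ are
$$\begin{aligned}
P_1(\alpha,\beta;a_1,b_1)&=R^\Gamma(a_1,\beta;\alpha,b_1),\\
P_2(i,\beta;a_2,b_2)&=X(a_2,\beta;i,b_2),\\
P_3(\alpha,j;a_3,b_3)&=X(\alpha,b_3;a_3,j).
\end{aligned}$$
We multiply these by $u_i(a_1,b_2,b_3)\,w_j(b_1,a_2,a_3)$ and sum over all indices. The sums over $(i,b_2)$ and over $(a_3,j)$ are matrix products:
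$$\begin{aligned}
\sum_{i,b_2}X(a_2,\beta;i,b_2)\,M(i,b_2;a_1,b_3)&=U(a_2,\beta;a_1,b_3)=V(a_2,b_3;a_1,\beta),\\
\sum_{a_3,j}X(\alpha,b_3;a_3,j)\,M(a_3,j;a_2,b_1)&=U(\alpha,b_3;a_2,b_1)=V(\alpha,b_1;a_2,b_3).
\end{aligned}$$
The sum over the six remaining indices is therefore
$$\sum R^\Gamma(a_1,\beta;\alpha,b_1)\,V(\alpha,b_1;a_2,b_3)\,V(a_2,b_3;a_1,\beta)=\operatorname{Tr}(R^\Gamma V^2).$$
Since $R^\Gamma=I-Q$, this is the claim. $\blacksquare$

As $\mathbf P\ge0$, Cauchy–Schwarz and the sub-lemma give
$$\big|\operatorname{Tr}(QV^2)-\operatorname{Tr}V^2\big|\le\sqrt{3L}\,Df. \tag{5}$$
By (1), we have $\operatorname{Tr}V^2=\operatorname{Tr}N^6\le Df$ and $\operatorname{Tr}(QV)=\operatorname{Tr}(XU)=f$. Since $Q\ge0$, a second use of Cauchy–Schwarz gives
$$\operatorname{Tr}(QV^2)\ge\frac{(\operatorname{Tr}QV)^2}{\operatorname{Tr}Q}=\frac{f^2}{D}.$$
Substituting in (5) and multiplying by $D/f$, we obtain
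$$f\le D^2\Big(1+\sqrt{3+3\sqrt D}\Big).$$
For $D\ge1$, the right side is at most $(1+\sqrt6)D^{9/4}\le4D^{9/4}$. For $D<1$, we have directly $f\le\|N\|_\infty^2\|X\|_2^2\le D\|Q\|_2^2\le D^3\le D^{9/4}$. $\blacksquare$

*Proof of Lemma 3.* Let $G:\mathbb C^{n^2}\to\mathbb C^n$ consist of the first $n$ rows of a Haar-random unitary, and let $\Pi_n=G^\dagger G$. For fixed unit vectors $z,x,y\in\mathbb C^n$, the number $g(z,x,y)=\langle z|G|x\otimes y\rangle$ is distributed as one coordinate of a uniform unit vector in $\mathbb C^{n^2}$. Hence, for $t=23n/(n^2-1)<1$,
$$\Pr\big(|g(z,x,y)|^2>t\big)=(1-t)^{n^2-1}\le e^{-23n}.$$
By the volume bound, the unit sphere of $\mathbb C^n$ has a $\frac1{20}$-net with at most $41^{2n}$ points. Since $6\ln41<23$, there is a choice of $G$ for which $|g|^2\le t$ on all triples from the net.

Let $\mu$ be the maximum of $|g|$ over all triples of unit vectors. Replacing the three vectors by net points, one at a time, gives $\mu\le\sqrt t+\frac3{20}\mu$. Thus
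$$\langle x\otimes y|\Pi_n|x\otimes y\rangle\le\mu^2\le\frac{400}{289}\cdot\frac{23n}{n^2-1}\le\frac{32}n.\qquad\blacksquare$$

*Proof of Theorem 1.* A block-positive operator has non-negative trace, so $\lambda(W)>0$ unless $W=0$. Both sides of (3) are homogeneous of degree four, and we may therefore assume $\lambda(W)=1$. Part A now follows from Proposition 1(a) and Lemma 2.

By Lemma 3, $W_n$ is block-positive. It has $\lambda(W_n)=1$, $\operatorname{Tr}W_n\le n^2$, and $n$ eigenvalues equal to $1-n/32<0$. The ratio of the left side of (3) to its right side is at least
$$\frac{n(n/32-1)^4}{4n^{9/2}}=\frac{\sqrt n}{2^{22}}\Big(1-\frac{32}n\Big)^4, \tag{6}$$
which exceeds $1$ for $n\ge2^{45}$. This proves part B. For the last statement, extend $W_{2^{45}}$ by zero to the larger local spaces. This preserves block-positivity and both sides of (3). $\blacksquare$

The theorem also limits what the PPT criterion can certify about a subspace. For a non-zero projection $\Pi$, let $h_{\rm SEP}(\Pi)$ and $h_{\rm PPT}(\Pi)$ be the maxima of $\operatorname{Tr}(\Pi\rho)$ over separable and over PPT states, respectively.

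**Corollary 1.** Every projection $\Pi$ of rank $k\ge1$ on $\mathbb C^n\otimes\mathbb C^n$ satisfies
$$h_{\rm PPT}(\Pi)\ge\big(1+\sqrt2\,n^{9/8}k^{-1/4}\big)^{-1}.$$
In particular, $h_{\rm PPT}(\Pi)\ge\frac13n^{-7/8}$ for every $\Pi$ of rank $n$, whereas $h_{\rm SEP}(\Pi_n)\le32/n$.

*Proof.* Let $h=h_{\rm PPT}(\Pi)\in(0,1]$. The operator $I-\Pi/h$ is non-negative on PPT states, so it is decomposable. Then (3) gives $k(1/h-1)^4\le4n^{9/2}$. $\blacksquare$

The next corollary shows that the separation survives a large amount of white noise.

**Corollary 2.** If $n\ge33$ and $0\le t<n^{1/8}/96-1$, then no unitary conjugate of the witness $W_n+tI$ is decomposable.

*Proof.* Such a conjugate equals $(1+t)I-\frac n{32}\Pi$ for a projection $\Pi$ of rank $n$. By Corollary 1, its expectation in some PPT state is at most $1+t-n^{1/8}/96<0$. $\blacksquare$

### A. The separation is invisible to convex hulls

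The spectrum of $W_n$ does lie in the convex hull of $\sigma(\mathrm{DBP}_{n,n})$, where, as in [1], spectra are taken in all orders. To see this, let $D=\operatorname{Tr}W_n=31n^2/32$. A multiple of the two-qubit swap, extended by zero, is decomposable and has spectrum
$$(D/2,\;D/2,\;D/2,\;0,\ldots,0,\;-D/2).$$
The eigenvalues of $W_n$ are at most $1\le D/2$, and its negative eigenvalues have total absolute value less than $n^2/32\le D/2$. Hence the displayed vector majorizes the spectrum of $W_n$, which is therefore a convex combination of its permutations [17].

So the necessary conditions obtained from absolutely PPT states in [1] cannot detect our example. For the same reason, the example does not separate absolute separability from absolute PPT.

## IV. Beyond the Fourth Moment: Extension to Subspaces of Any Polynomial Dimension

Corollary 1 improves on the trivial bound $h_{\rm PPT}\ge1/n$ only when $k$ exceeds a multiple of $\sqrt n$. We now remove this restriction. The idea is to build from $Q$ an admissible matrix on a much smaller space, apply Lemma 2 there, and iterate.

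**Theorem 2.** Let $W\le I$ be decomposable on $\mathbb C^m\otimes\mathbb C^n$. Then, for every integer $\ell\ge0$ and $q=9^\ell$,
$$\sum_j\nu_j(W)^{2q}\le180^7\,(2m)^{2(6/7)^\ell}\,(mn)^q. \tag{7}$$

The proof uses real matrices. On $M_d(\mathbb R)$, let $\tau(x)=\operatorname{Tr}(x)/d$, $\langle x,y\rangle=\tau(x^{\mathsf T}y)$ and $|x|=\langle x,x\rangle^{1/2}$. We call a linear map $\Psi$ on $M_d(\mathbb R)$ *blind* if:

- $\Psi(x)=\sum_eK_exK_e^{\mathsf T}$ for finitely many real matrices $K_e$;
- $\Psi(x)=\tau(x)I$ for every symmetric $x$;
- $\Psi$ is self-adjoint and positive semidefinite with respect to $\langle\cdot,\cdot\rangle$.

Positive integer powers of a blind map are blind. We write $\operatorname{Tr}\Psi$ for the trace of $\Psi$ as an operator on the $d^2$-dimensional space $M_d(\mathbb R)$.

**Lemma 4.** For every admissible $Q$ on $\mathbb C^m\otimes\mathbb C^n$, there is a blind map $\Psi$ on $M_{2m}(\mathbb R)$ such that $\operatorname{Tr}\big[(Q^\Gamma)^{2q}\big]\le(mn)^q\operatorname{Tr}(\Psi^q)$ for all integers $q\ge1$.

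**Lemma 5.** A blind map $\Psi$ has all its eigenvalues in $[0,1]$, and $\operatorname{Tr}(\Psi^9)\le180\,(\operatorname{Tr}\Psi)^{6/7}$.

*Proof of Lemma 4.* First, we pass to real spaces. Regard $\mathbb C^m$ and $\mathbb C^n$ as Euclidean spaces $A=\mathbb R^{2m}$ and $B=\mathbb R^{2n}$, using the real part of the inner product. Define a real-linear map
$$J:A\otimes_{\mathbb R}B\to\mathcal H\oplus\mathcal H,\qquad J(x\otimes y)=\tfrac1{\sqrt2}\,(x\otimes y,\;x\otimes\bar y).$$
The identity $\frac12\operatorname{Re}(\alpha\beta+\alpha\bar\beta)=\operatorname{Re}\alpha\operatorname{Re}\beta$ shows that $J$ is an isometry. It is onto, because both spaces have real dimension $4mn$.

The real matrix $\rho=2J^{-1}(Q^c\oplus Q)J$ is symmetric and positive semidefinite. By (1), its quadratic form at $x\otimes y$ equals $\|x\|^2\|y\|^2$. Polarising in $x$ and in $y$ gives $\rho+\rho^\Gamma=2I$, where $\rho^\Gamma$ is the partial transpose on $A\otimes_{\mathbb R}B$. Hence $\rho^\Gamma=2J^{-1}\big(Q^\Gamma\oplus(I-Q)\big)J$, and
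$$4^q\operatorname{Tr}\big[(Q^\Gamma)^{2q}\big]\le\operatorname{Tr}\big[(\rho^\Gamma)^{2q}\big]. \tag{8}$$

Second, we define $\Psi$. Write $\rho(a,b;a',b')=\sum_eT_e(a,b)\,T_e(a',b')$ with real $2m\times2n$ matrices $T_e$. Then
$$\sum_e(x^{\mathsf T}T_ey)^2=\|x\|^2\|y\|^2,$$
which is a sum-of-squares identity of the type studied by Hurwitz (see [18]). Let $\Phi(z)=\sum_eT_e^{\mathsf T}zT_e$, and let $\Phi^*(z)=\sum_eT_ezT_e^{\mathsf T}$ be its adjoint for the unnormalised trace. The identity says that $\Phi(xx^{\mathsf T})=\|x\|^2I$ and $\Phi^*(yy^{\mathsf T})=\|y\|^2I$. Thus both maps send a symmetric $z$ to $\operatorname{Tr}(z)I$, and $\Psi=\Phi^*\Phi/(4mn)$ is blind.

Third, we compare the traces. Put
$$c(e_1,\ldots,e_{2q})=\operatorname{Tr}\big(T_{e_1}T_{e_2}^{\mathsf T}\cdots T_{e_{2q-1}}T_{e_{2q}}^{\mathsf T}\big).$$
A map of the form $z\mapsto EzF$ has trace $\operatorname{Tr}E\operatorname{Tr}F$. Therefore
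$$\operatorname{Tr}\big[(\Phi^*\Phi)^q\big]=\sum_{e_1,\ldots,e_{2q}}c(e_1,\ldots,e_{2q})^2.$$
On $2m\times2n$ matrices, $\rho^\Gamma$ acts as $z\mapsto\sum_eT_ez^{\mathsf T}T_e$, and its square acts as $z\mapsto\sum_{e,e'}T_eT_{e'}^{\mathsf T}\,z\,T_{e'}^{\mathsf T}T_e$. Therefore
$$\operatorname{Tr}\big[(\rho^\Gamma)^{2q}\big]=\sum_{e_1,\ldots,e_{2q}}c(e_1,e_2,\ldots,e_{2q})\;c(e_1,e_{2q},\ldots,e_2).$$
By Cauchy–Schwarz, this is at most $\operatorname{Tr}[(\Phi^*\Phi)^q]=(4mn)^q\operatorname{Tr}(\Psi^q)$. Together with (8), this proves the lemma. $\blacksquare$

*Proof of Lemma 5.* We begin with the standard Schwarz inequality for completely positive maps. Let $C$ be the block column with blocks $K_e^{\mathsf T}$, so that $\Psi(x)=C^{\mathsf T}(I\otimes x)C$. Since $\Psi(I)=I$, the matrix $CC^{\mathsf T}$ is a projection. Apply $Y^{\mathsf T}Y\ge Y^{\mathsf T}CC^{\mathsf T}Y$ to $Y=\sum_i(I\otimes x_i^{\mathsf T})Cy_i$. For arbitrary $x_i,y_i\in M_d(\mathbb R)$, this gives
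$$\sum_{i,i'}y_i^{\mathsf T}\,\Psi(x_ix_{i'}^{\mathsf T})\,y_{i'}\ \ge\ \Big(\sum_i\Psi(x_i)^{\mathsf T}y_i\Big)^{\mathsf T}\Big(\sum_i\Psi(x_i)^{\mathsf T}y_i\Big). \tag{9}$$
In particular, $\Psi(x)\Psi(x)^{\mathsf T}\le\Psi(xx^{\mathsf T})=|x|^2I$, so
$$|\Psi(x)|\le\|\Psi(x)\|_\infty\le|x|. \tag{10}$$
This proves the claim on the eigenvalues.

Let $S=\operatorname{Tr}\Psi$ and fix $s\in(0,1]$. Let $k=k(s)$ be the number of eigenvalues of $\Psi$ that are at least $s$. We have $k\ge1$, since $\Psi(I)=I$. Choose corresponding orthonormal eigenvectors $x_1,\ldots,x_k$, with eigenvalues $s_i\ge s$. By (10), $\|x_i\|_\infty\le1/s$. Hence the products $z_{ij}=x_i^{\mathsf T}x_j$ satisfy $|z_{ij}|\le1/s$.

Let $\mathcal E$ be the orthogonal projection onto the eigenspaces of $\Psi$ with eigenvalue at least $s^4/2$. Its rank is at most $2S/s^4$.

**Sub-lemma 2.** $\sum_{i,j}|\mathcal Ez_{ij}|^2\ge s^2k^2/2$.

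*Proof.* Define a linear functional on $M_d(\mathbb R)\otimes M_d(\mathbb R)$ by
$$\omega(y\otimes x)=\langle y,\Psi(x)\rangle=\frac1d\sum_e\operatorname{vec}(K_e)^{\mathsf T}(y\otimes x)\operatorname{vec}(K_e),$$
where $\operatorname{vec}(K)=\sum_{a,b}K(a,b)|a,b\rangle$. It is positive and $\omega(I\otimes I)=1$. For $t=\sum_ix_i\otimes x_i$, Cauchy–Schwarz gives
$$\sum_{i,j}\langle z_{ij},\Psi(z_{ij})\rangle=\omega(t^{\mathsf T}t)\ge\omega(t)^2\ge s^2k^2.$$
On the other hand, $\Psi\le\mathcal E+\frac{s^4}2\,\mathrm{id}$ as operators on $M_d(\mathbb R)$. Since $|z_{ij}|\le1/s$, the left side is at most $\sum_{i,j}|\mathcal Ez_{ij}|^2+s^2k^2/2$. $\blacksquare$

Now define a real symmetric matrix on $\mathbb R^k\otimes\mathbb R^k$ by
$$H(i,j;i',j')=\tau\big(x_j^{\mathsf T}\,\Psi(x_ix_{i'}^{\mathsf T})\,x_{j'}\big).$$
The matrix $x_ix_{i'}^{\mathsf T}+x_{i'}x_i^{\mathsf T}$ is symmetric, so $\Psi$ maps it to $2\delta_{ii'}I$. Hence $H+H^\Gamma=2I$.

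For real coefficients $c_{ij}$, take $y_i=\sum_jc_{ij}x_j$ in (9) and apply $\tau$. This gives
$$c^{\mathsf T}Hc\ \ge\ \Big|\sum_{i,j}c_{ij}s_iz_{ij}\Big|^2\ \ge\ \Big|\sum_{i,j}c_{ij}s_i\,\mathcal Ez_{ij}\Big|^2.$$
Thus $H\ge G\ge0$, where $G$ is the Gram matrix of the vectors $s_i\mathcal Ez_{ij}$. The rank of $G$ is at most $2S/s^4$, and $\operatorname{Tr}G\ge s^4k^2/2$ by Sub-lemma 2.

It follows that $H/2$, regarded as a complex matrix, is admissible. It has trace $k^2/2$ and partial transpose $I-H/2$. Lemma 2 gives $\|(I-H/2)_-\|_4\le k^{9/8}$. Since $0\le H/2\le I+(I-H/2)_-$, we conclude that
$$\|G\|_4\le\|H\|_4\le2\big(k^{1/2}+k^{9/8}\big)\le4k^{9/8}.$$
Hölder's inequality now yields
$$\frac{s^4k^2}2\le\operatorname{Tr}G\le(\operatorname{rank}G)^{3/4}\|G\|_4\le4\Big(\frac{2S}{s^4}\Big)^{3/4}k^{9/8}.$$
Solving for $k$, we get $k(s)\le2^{30/7}S^{6/7}s^{-8}\le20\,S^{6/7}s^{-8}$. Finally,
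$$\operatorname{Tr}(\Psi^9)=\int_0^19s^8k(s)\,ds\le180\,S^{6/7}.\qquad\blacksquare$$

*Proof of Theorem 2.* Take $Q$ from Proposition 1(a) and $\Psi$ from Lemma 4, and let $S_\ell=\operatorname{Tr}(\Psi^{9^\ell})$. Lemma 5 gives $S_0\le(2m)^2$ and $S_{\ell+1}\le180\,S_\ell^{6/7}$. By induction, $S_\ell\le180^7(2m)^{2(6/7)^\ell}$. The claim follows from
$$\sum_j\nu_j(W)^{2q}\le\operatorname{Tr}\big[(Q^\Gamma)^{2q}\big]\le(mn)^qS_\ell.\qquad\blacksquare$$

**Corollary 3.** Fix $0<\varepsilon<1/32$, and let $n$ be sufficiently large. Consider operators $W\le I$ on $\mathbb C^n\otimes\mathbb C^n$, and count their eigenvalues that are at most $-\varepsilon n$. Over block-positive $W$, the maximum count lies between $n$ and $n/\varepsilon$. Over decomposable $W$, it is at most
$$\exp\big(O_\varepsilon((\ln n)^{0.94})\big)=n^{o(1)}.$$

*Proof.* For block-positive operators, the lower bound is given by $W_n$, and the upper bound follows from $\operatorname{Tr}W\ge0$.

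For decomposable operators, (7) bounds the count by $180^7\,\varepsilon^{-2\cdot9^\ell}\,(2n)^{2(6/7)^\ell}$. Take $\ell=\lceil\log_{10.5}\ln n\rceil$ and $\theta=\ln9/\ln10.5<0.94$. Since $6/7=9/10.5$, we have $9^\ell\le9(\ln n)^\theta$ and $(6/7)^\ell\le(\ln n)^{\theta-1}$. The bound follows. $\blacksquare$

**Corollary 4.** For every $\gamma\in(0,1]$ there is $\delta>0$ such that, for all sufficiently large $n$, every projection $\Pi$ of rank at least $n^\gamma$ on $\mathbb C^n\otimes\mathbb C^n$ satisfies $h_{\rm PPT}(\Pi)\ge n^{-1+\delta}$.

*Proof.* Choose $\ell$ with $2(6/7)^\ell\le\gamma/2$, and let $q=9^\ell$. Apply (7) to the decomposable operator $I-\Pi/h$, where $h=h_{\rm PPT}(\Pi)$. This gives $1/h-1=O_\gamma(n^{1-\gamma/(4q)})$, so $\delta=\gamma/(5q)$ suffices. $\blacksquare$

By Lemma 3, there are subspaces of every dimension up to $n$ with $h_{\rm SEP}\le32/n$. Corollary 4 says that, in polynomial dimension, the PPT relaxation is wrong by a polynomial factor on all such subspaces.

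## V. Numerical Illustrations

The table evaluates our lower bounds for $W_n$. The second column is the expression (6). The third is $n/\big(32(1+\sqrt2\,n^{7/8})\big)$, which comes from Corollary 1 and Lemma 3. All entries are rounded.

| $n$ | Factor by which (3) is violated | $h_{\rm PPT}(\Pi_n)/h_{\rm SEP}(\Pi_n)$ |
|---|---|---|
| $2^{45}$ | $1.41$ | $1.09$ |
| $2^{64}$ | $1.02\times10^3$ | $5.66$ |
| $2^{128}$ | $4.40\times10^{12}$ | $1.45\times10^3$ |

The threshold $2^{45}$ is large because the constant $32$ of Lemma 3 enters it to the eighth power. We have not optimised the constants.

## VI. Conclusion and Future Work

We investigated whether indecomposable witnesses have spectra that decomposable witnesses lack, and showed that they do in all sufficiently large local dimensions. Thus the eigenvalues of a witness alone can certify that it detects a PPT entangled state. The certificate is a single dimension-free inequality, and the separation grows polynomially with the dimension.

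Several questions remain. We do not know the smallest dimensions in which the two sets of spectra differ, or whether they ever differ when $m=2$. Our witnesses are obtained probabilistically, and an explicit family would be of interest. The best exponent of the trace in (3) lies in $[2,9/4]$, and the count for decomposable operators in Corollary 3 might even be bounded independently of $n$. Finally, equality of the convex hulls, which is the problem of separability from spectrum, remains open. Our result shows that it cannot be proved by matching each witness with a single decomposable witness of the same spectrum.
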